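\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{multirow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\MM}{MM}
\newcommand{\key}{\mathit{key}}
\newcommand{\last}{\mathit{last}}
\newcommand{\lost}{\mathit{lost}}
\newcommand{\gained}{\mathit{gained}}
\newcommand{\symd}{\mathbin{\triangle}}

\title{Greedy Minimum Fill Orderings in Truly Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph on $n$ vertices, the minimum fill rule repeatedly picks a vertex whose neighborhood lacks the fewest edges, adds those edges, and deletes the vertex. The rule is a classical heuristic for sparse Gaussian elimination and for tree decompositions. We give a deterministic algorithm that executes it exactly, with arbitrary tie-breaking, in $O(n^{2.93})$ time. This improves the $O(n^3)$ bound of the standard updating scheme, and to our knowledge it is the first truly subcubic bound for the problem. More generally, any $O(n^{3-\delta})$ time algorithm for integer matrix multiplication yields an $O(n^{3-\delta^2/28})$ time algorithm. We also show that the problem is at least as hard as triangle detection, which indicates that fast matrix multiplication is needed.
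\end{abstract}

\section{Introduction}

Vertex elimination is the graph operation behind sparse Cholesky factorization. To eliminate a vertex $v$, we make its neighbors pairwise adjacent and then delete $v$. The added edges are called fill edges, and their number is the \emph{deficiency} of $v$. The order of elimination determines the cost of the factorization. It also determines a tree decomposition of the graph, and with it the cost of exact inference in a graphical model.

Minimizing the total number of fill edges is NP-hard \cite{Y81}, so orderings are often built greedily. The best known rules go back to Markowitz \cite{M57}, Tinney and Walker \cite{TW67}, and Rose \cite{R72}:
\begin{itemize}
\item Minimum degree: Eliminate a vertex with the fewest neighbors in the current graph.
\item Minimum fill, also called minimum deficiency or minimum local fill: Eliminate a vertex of least deficiency in the current graph.
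\end{itemize}
We call an ordering produced by the second rule a \emph{greedy minimum fill ordering}. In experiments this rule tends to give less fill than minimum degree, at a considerably higher running time \cite{RE98,NR99}. It is also a standard heuristic for treewidth \cite{BK10}.

The complexity of the minimum degree rule has been the subject of several recent papers \cite{F18,CFF21,SKF26}. For the minimum fill rule, we know of no earlier bound that is polynomially below $n^3$. One matrix product gives all deficiencies in a fixed graph. However, there are $n$ rounds, each choice depends on the preceding ones, and each of up to $\Theta(n^2)$ fill edges can change $\Theta(n)$ deficiencies. This paper answers the question of whether cubic time is necessary. Table~\ref{bounds} places the result among known bounds; $m$ is the number of input edges.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
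\hline
Task & Total Time & Citation\\
\hline
Minimum degree & $O(nm)$ & \cite{CFF21,SKF26}\\
\hline
$(1+\eps)$-approximate minimum degree & $O(m\eps^{-2}\log^5 n)$ & \cite{F18}\\
\hline
Deficiency zero, under vertex deletions only & $O(n^{2.5275})$ & \cite{NTV26}\\
\hline
\multirow{2}{*}{Minimum fill} & $O(n^3)$ & \cite{WH75,NP14}\\
\cline{2-3}
& $O(n^{2.93})$ & new\\
\hline
\end{tabular}
\caption{Upper bounds for greedy elimination and a related dynamic problem.}
\label{bounds}
\end{table}

\subsection{Our Results}

We compute a greedy minimum fill ordering deterministically in $O(n^{2.93})$ time and $O(n^{17/6})$ space (Theorem~\ref{main}). Before each elimination the algorithm reports \emph{all} vertices of least deficiency, and any one of them may be chosen. It therefore reproduces the ordering given by any tie-breaking rule. The exponent $2.93$ uses rectangular matrix multiplication, but any truly subcubic multiplication algorithm, including Strassen's, gives a truly subcubic bound. The result is asymptotic, and we make no claim about practical speed.

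Our main observation is that pairwise adjacent vertices of small deficiency have almost the same neighborhoods. If every vertex of a clique has deficiency at most $B$, then we can pass through all their closed neighborhoods, in any order, by inserting and removing only $4B$ vertices in total. Elimination creates such cliques, since the vertices that gain a neighbor in one step end up pairwise adjacent. Vertices whose neighborhoods grew recently can thus be updated in a few large groups. For the other vertices of small deficiency we can afford to list the missing edges. Vertices of large deficiency are examined only occasionally, using counts that are refreshed by matrix multiplication.

Section~\ref{previous} reviews earlier work and Section~\ref{prelim} fixes notation. Section~\ref{setup} describes the data structures. Section~\ref{query} shows how to compute one deficiency, and Section~\ref{cand} uses this to find all vertices of small deficiency. Sections~\ref{fill} and~\ref{update} list the fill edges of an elimination and update the small deficiencies. Section~\ref{order} sums the costs. Section~\ref{lower} gives the reduction from triangle detection. Two standard auxiliary structures are described in the appendix.

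\section{Previous Work}
\label{previous}

\subsection{Minimum Fill}

Computing every deficiency from its definition in every round takes $O(n^4)$ time. It is better to adjust the deficiencies as edges are added, a scheme that goes back to Wing and Huang \cite{WH75} and was engineered by Ng and Peyton \cite{NP14}. A fill edge affects only its endpoints and their common neighbors, and can be processed in $O(n)$ time. This gives $O(n^3)$ time in total. Rothberg and Eisenstat \cite{RE98} and Ng and Raghavan \cite{NR99} study cheaper estimates of the deficiency, which lead to different orderings.

\subsection{Minimum Degree}

Fahrbach et al.\ \cite{F18} compute, in nearly linear randomized time, an ordering in which each eliminated vertex has degree within a factor $1+\eps$ of the minimum. Cummings et al.\ \cite{CFF21} execute the exact rule in $O(nm)$ time, and Samuelson et al.\ \cite{SKF26} achieve this in linear space. These exact algorithms use the fact that an elimination changes only the degrees of neighbors of the eliminated vertex. The same is not true of deficiencies.

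\subsection{Simplicial Vertices}

A vertex of deficiency zero is called simplicial. Spinrad \cite{S04} maintains simplicial vertices under vertex deletions to recognize quasi-triangulated graphs in $O(n^{2.77})$ time. Nogler et al.\ \cite{NTV26} improve this to $O(n^{2.5275})$ by maintaining all deficiencies under vertex deletions. This is the closest subcubic result that we know of. It does not allow edge insertions, so it covers the minimum fill rule only as long as no fill occurs.

\subsection{Lower Bounds}

Under the strong exponential time hypothesis, minimum degree orderings cannot be computed in $O(nm^{1-\eps})$ time \cite{CFF21}. For dense graphs, Kratsch and Spinrad \cite{KS06} use triangle detection and simplicial vertex detection as evidence that other problems need matrix multiplication. A truly subcubic combinatorial algorithm for triangle detection would give one for Boolean matrix multiplication \cite{VW18}.

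\subsection{Related Techniques}

Several of our ingredients are known. Periodic recomputation by matrix multiplication is used in \cite{KS06,S04,NTV26}. Storing only a summary per block, and finding an element by scanning a block known to contain one, is used for matrix product witnesses by Czumaj et al.\ \cite{CKL07} and for dynamic range frequency queries by El-Zein et al.\ \cite{EHMS18}. The latter also correct stored counts at query time for a short list of exceptions, as we do in Lemma~\ref{tables}. Re-evaluating a score only when an old bound on it becomes competitive is the lazy greedy method of Minoux \cite{M78}; see \cite{SKF26} for its use with degrees. Processing similar sets by moving from one to the next appears in Bj\"orklund and Lingas \cite{BL01}. Writing a neighborhood as a union of older neighborhoods is standard in sparse elimination \cite{GL89}.

\section{Preliminaries}
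\label{prelim}

The input is a simple undirected graph on a set $V$ of $n$ vertices. We use a word RAM with $O(\log n)$-bit words and assume that $n$ is larger than a suitable constant. The vertex being eliminated is the \emph{pivot}. Unless stated otherwise, notation refers to the current graph. We write $N(u)$ and $N[u]$ for the open and closed neighborhoods of $u$.

A \emph{gap} is a pair of distinct, non-adjacent, remaining vertices. Let $\gamma(A)$ be the number of gaps with both ends in $A$. The deficiency of $u$ is $\df(u)=\gamma(N(u))=\gamma(N[u])$. Let $M(u)$ be the set of vertices that form a gap with $u$; it is empty once $u$ is eliminated. For remaining vertices $u$ and $x$, define
\[
S(u,x):=N[u]\cap M(x)=M(x)\setminus M(u).
\]
Counting each gap in $N(u)$ from both ends gives
\begin{equation}
\sum_{x\in N(u)}|S(u,x)|=2\df(u). \label{hand}
\end{equation}

A gap is \emph{closed} when it is filled or when one of its ends is eliminated. No gap is ever created, so the sets $M(u)$ only shrink. The \emph{clock} $c$ is the number of gaps closed so far, and $c\le n^2/2$. Eliminating $v$ advances the clock by at least $\df(v)$. A gap inside $N(u)$ stays inside $N(u)$ until it is closed or $u$ is eliminated. Hence
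\begin{equation}
\text{$\df(u)+c$ never decreases while $u$ remains.} \label{mono}
\end{equation}

Let $\MM(p,q,t)$ be the time to multiply a $p\times q$ by a $q\times t$ zero-one matrix over the integers. Let $\omega(k)$ be the exponent for the dimensions $q,q^k,q$, which does not depend on their order. Le Gall and Urrutia \cite{LU18} show that $\omega(0.4)\le 2.010314$, $\omega(1)\le 2.372927$, and $\omega(5)\le 6.157233$. Rounding up, which also absorbs the cost of integer arithmetic, we have
\begin{equation}
\MM(\lceil q^{0.4}\rceil,q,q)=O(q^{2.011}),\quad \MM(q,q,q)=O(q^{2.373}),\quad \MM(q,q,q^5)=O(q^{6.158}). \label{mm}
\end{equation}
The square of the adjacency matrix gives the number of triangles at each vertex, so all deficiencies can be computed in $O(\MM(n,n,n))$ time.

\section{Data Structure Setup}
\label{setup}

The algorithm has four positive integer parameters $P,s,T,z\le n$, where $P$ is the factor that we aim to save over $n^3$. We assume
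\begin{equation}
\log n\le P\le\min\{s,T\}\qquad\text{and}\qquad P^2sT^2=O(\sqrt n). \label{par}
\end{equation}
Our main choice will be $P\approx n^{0.07}$, $s\approx n^{1/6}$, $T\approx s/P$, and $z\approx n^{0.4}$. We also define
\[
B:=nT,\quad W:=PsT,\quad r:=PT,\quad \ell:=\Big\lceil\frac{n}{Ps}\Big\rceil,\quad g:=\Big\lceil\frac{\ell}{P}\Big\rceil,\quad \Gamma:=g\ell .
\]
By \eqref{par}, the ceilings cost only constant factors, $W\le n$, and $\Gamma\ge n^2/(P^3s^2)>B$.

The eliminations are grouped into \emph{phases}. The graph at the start of the current phase is the \emph{snapshot}, and $c_0$, $N_0$, $M_0$, $S_0$ refer to it. The remaining vertices fall into two classes:
\begin{itemize}
\item \textbf{Candidates}: Vertices $u$ with $\df(u)+c\le c_0+B$.
\item \textbf{Non-candidates}: All other remaining vertices.
\end{itemize}
Every candidate has deficiency at most $B$. If there is a candidate, then all vertices of least deficiency are candidates. By \eqref{mono}, a non-candidate cannot become a candidate during a phase.

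A phase always performs at least one elimination. After that, it ends as soon as it has performed $T$ eliminations or there is no candidate.

\begin{lemma}
\label{phases}
There are $O(n/T)$ phases.
\end{lemma}
\begin{proof}
At most $n/T$ phases perform $T$ eliminations. Suppose a phase other than the last ends with no candidate. Then the next pivot $v$ has $\df(v)+c>c_0+B$, so this phase and the next together advance the clock by more than $B$. This happens at most $n^2/B=n/T$ times.
\end{proof}

In particular, $O(n^2)$ work per phase sums to $O(n^3/P)$. We need three auxiliary structures. The first two are standard, and are described in Appendices~\ref{appdiff} and~\ref{apptoggle}.

\begin{lemma}
\label{diff}
A collection of $n$ subsets of $V$ can be preprocessed in $O(n^2\log n)$ time to support:
\begin{enumerate}
\item Removing an element from a set, in $O(\log^2 n)$ time.
\item Listing the symmetric difference of two sets, in $O(1+d\log n)$ time, where $d$ is its size.
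\end{enumerate}
\end{lemma}

\begin{lemma}
\label{toggle}
Let $E$ be a set of pairs from $V$. After $O(n+|E|)$ preprocessing time, we can maintain the number of pairs of $E$ inside an initially empty set $A\subseteq V$, in $O(1+\sqrt{|E|})$ time per insertion into or removal from $A$.
\end{lemma}

The third structure answers questions about the snapshot.

\begin{lemma}
\label{tables}
For any block size $\sigma$, tolerance $\tau$, and batch size $\beta$ between $1$ and $n$, there is a table of size $O(n^3/\sigma)$ that supports, for vertices $u,x$ of the snapshot:
\begin{enumerate}
\item Computing $|S_0(u,x)|$, in $O(n/\sigma+\tau)$ time.
\item Listing $j\le|S_0(u,x)|$ elements of $S_0(u,x)$, in $O(n/\sigma+\tau+j\sigma)$ time.
\end{enumerate}
Building the table and bringing it up to date at the start of every phase takes total time
\[
O\Big(\frac{n^3}{T}+\Big(\frac nT+\frac{n^2}{\tau\beta}\Big)\frac n\sigma\,\MM(\beta,\sigma,n)\Big).
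\]
\end{lemma}
\begin{proof}
Split $V$ into $\lceil n/\sigma\rceil$ blocks of at most $\sigma$ vertices. For each $u$, store a reference set $\tilde M(u)\supseteq M_0(u)$ as a bit vector, and store $\Delta(u):=\tilde M(u)\setminus M_0(u)$ as a list. For each ordered pair $(u,x)$ and each block $I$, store the count $|(\tilde M(x)\setminus\tilde M(u))\cap I|$.

At the start of a phase we recompute the lists $\Delta(u)$ in $O(n^2)$ time. We then \emph{refresh} every $u$ with $|\Delta(u)|>\tau$ by setting $\tilde M(u)\leftarrow M_0(u)$ and emptying $\Delta(u)$. In the first phase all vertices are refreshed. Finally we recompute the counts that involve a refreshed vertex. For a batch of $\beta$ such vertices, this takes two products of dimensions $\beta,\sigma,n$ per block, one for each position in the ordered pair. Every refresh of $u$ after the first removes more than $\tau$ elements from $\tilde M(u)$, so there are $O(n^2/\tau)$ refreshes. Each phase has at most one incomplete batch. The time bound follows from Lemma~\ref{phases}.

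To answer a query, copy the block counts of $(u,x)$. The sets $\tilde M(x)\setminus\tilde M(u)$ and $S_0(u,x)$ can differ only on $\Delta(u)\cup\Delta(x)$, which has at most $2\tau$ elements. We examine each of these once and correct the copied count of its block. We now know $|S_0(u,x)\cap I|$ for every block $I$. The sum is $|S_0(u,x)|$, and scanning at most $j$ blocks with positive count yields $j$ elements.
\end{proof}

Our base data structures are the following:
\begin{enumerate}
\item The adjacency matrices of the current graph and of the snapshot.
\item The structure of Lemma~\ref{diff} on the current sets $M(u)$. Note that $M(u)\symd M(u')=N[u]\symd N[u']$ for remaining vertices $u,u'$.
\item Two tables from Lemma~\ref{tables}. The \emph{count table} has $(\sigma,\tau,\beta)=(n,g,z)$ and returns $|S_0(u,x)|$ in $O(g)$ time. The \emph{list table} has $(\sigma,\tau,\beta)=(s,n/P,s)$ and lists $j$ elements in $O(n/P+js)$ time.
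\item For each remaining $u$, a partition of $N(u)$ into \emph{settled} neighbors $C_u$ and \emph{unsettled} neighbors $X_u$, with a counter
\[
a[u]:=\gamma(C_u).
\]
Both parts are doubly linked lists indexed by vertex. Initially $C_u=\emptyset$, and every new neighbor joins $X_u$. Each gap $xy$ has an \emph{owner list}, holding those $u$ with $x,y\in C_u$.
\item For each remaining $u$, the value
\[
\last[u]:=\text{The number of the latest elimination in which $u$ gained a neighbor,}
\]
which is $-\infty$ if there is none, and a number $\key[u]$, initially $0$, used in Section~\ref{cand}.
\end{enumerate}

To \emph{settle} $x$ for $u$ is to move it from $X_u$ to $C_u$. We do this only at the start of a phase, when the snapshot equals the current graph.

\begin{lemma}
\label{base}
Settling $x$ for $u$ takes $O(n/P+s|S(u,x)|)$ time, including all later work on the owner entries that it creates. Given the list of gaps closed by each elimination, all other work on the base structures, apart from the snapshot and the two tables, takes $O(n^2\log^2 n)$ time in total.
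\end{lemma}
\begin{proof}
To settle $x$, get $S(u,x)$ from the list table. For each $y\in S(u,x)\cap C_u$, add $u$ to the owner list of $xy$ and increment $a[u]$.

When a gap $xy$ is closed, we decrement $a[u]$ for each of its owners that still remains, and discard the list. Each entry is handled once. We also update the adjacency matrix, $M(x)$, and $M(y)$ in $O(\log^2 n)$ time. If $xy$ was filled, we add $y$ to $X_x$ and $x$ to $X_y$, and set $\last[x]$ and $\last[y]$. Removing the pivot from all lists $C_u$ and $X_u$ takes $O(n)$ time per elimination.
\end{proof}

Each ordered pair $(u,x)$ is settled at most once. We may therefore spend $O(n/P)$ time on each settled pair, for $O(n^3/P)$ in total. We call this the \emph{allowance} of the pair.

\section{Deficiency Query}
\label{query}

At the start of a phase we need the deficiencies of selected vertices. Very large values are not needed exactly, so we compute
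\[
d(u):=\min\{\df(u),\Gamma\}.
\]
A neighbor that lies in few gaps of $N(u)$ is cheap to settle. By \eqref{hand}, only a few neighbors lie in many gaps, and for these we use counts.

\begin{algorithm}[H]
\caption{Deficiency Query for Vertex $u$ at the Start of a Phase}
\label{algquery}
\begin{enumerate}
\item For each $x\in X_u$ in turn, get $|S(u,x)|$ from the count table. If it is at most $\ell$, settle $x$. Otherwise keep $x$ in $X_u$. As soon as $2g+1$ vertices have been kept, return $\Gamma$.
\item Compute $\gamma(X_u)$ by testing all pairs. Return the smaller of $\Gamma$ and
\[
a[u]+\sum_{x\in X_u}|S(u,x)|-\gamma(X_u).
\]
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thmquery}
Algorithm~\ref{algquery} returns $d(u)$ in $O(1+d(u)/P)$ time, in addition to the allowances of the pairs that it settles.
\end{theorem}
\begin{proof}
Let $j$ be the number of vertices kept in step 1. By \eqref{hand}, $j\ell\le 2\df(u)$. If $j=2g+1$, then $\df(u)>g\ell=\Gamma$ and the answer is correct. In step 2, the counter $a[u]$ accounts for the gaps of $N(u)$ with no end in $X_u$. The sum counts each other gap once for each of its ends in $X_u$. The displayed expression therefore equals $\df(u)$.

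A vertex that is settled costs $O(g+n/P+s\ell)=O(n/P)$, which its allowance covers. The remaining time is $O(1+jg+j^2)$. Since $j\le 3g=3\Gamma/\ell$ and $j\le 2\df(u)/\ell$, we have $j\le 3d(u)/\ell$. The time is thus $O(1+jg)=O(1+d(u)g/\ell)=O(1+d(u)/P)$.
\end{proof}

\section{Finding the Candidates}
\label{cand}

We cannot query every vertex in every phase. Instead, $\key[u]$ records the value of $d(u)+c$ at the latest query of $u$. By \eqref{mono}, the quantity $d(u)+c=\min\{\df(u)+c,\Gamma+c\}$ never decreases, so $\key[u]$ is always a lower bound on it.

\begin{algorithm}[H]
\caption{Starting a Phase after $t_0$ Eliminations}
\label{algstart}
\begin{enumerate}
\item Take the snapshot and bring both tables up to date.
\item Sort the remaining vertices by nondecreasing key, and set $\mu\leftarrow\infty$. For each $u$ in this order:
\begin{enumerate}
\item If $\key[u]>\max\{c_0+B,\mu\}$, go to step 3.
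\item Otherwise run Algorithm~\ref{algquery} on $u$. Set $\key[u]\leftarrow c_0+d(u)$ and $\mu\leftarrow\min\{\mu,\key[u]\}$.
\end{enumerate}
\item Let $L$ be the set of vertices just queried that have $d(u)\le B$. For every $u\in L$ with $\last[u]\le t_0-W$, settle all of $X_u$.
\item If $\mu<c_0+\Gamma$, report the queried vertices with key $\mu$. Otherwise compute all deficiencies by one matrix product, and report the vertices of least deficiency.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thmstart}
Algorithm~\ref{algstart} finds the set $L$ of candidates with their deficiencies, and reports all vertices of least deficiency. Over all phases, steps 2--4 take $O(n^3/P+P^3s^2\MM(n,n,n))$ time.
\end{theorem}
\begin{proof}
Let $\mu^*=c_0+\min_u d(u)$ and $h=\max\{c_0+B,\mu^*\}$. We claim that a vertex is queried exactly when its old key is at most $h$. Since $\mu\ge\mu^*$ throughout, no such vertex stops the loop. A vertex minimizing $d$ has old key at most $\mu^*$. Hence $\mu=\mu^*$ by the time we reach a vertex with old key above $h$, and that vertex stops the loop. This proves the claim.

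Every vertex with $c_0+d(u)\le h$ is therefore queried. As $B<\Gamma$, the set $L$ consists of exactly the candidates, and $d(u)=\df(u)$ for each of them. If $\mu<c_0+\Gamma$, then the minimizers of $d$ are the minimizers of $\df$, so step 4 is correct as well.

For the cost of step 2, let $c_i$ be the clock at the start of phase $i\ge1$, and let the index after the last phase denote the final clock. The first pivot of phase $i$ has deficiency at least $\min_u d(u)$, so in that phase $h\le c_{i+1}+B$. Fix a vertex $u$. Suppose it is queried in phases $i_1<\dots<i_k$, with answers $d_1,\dots,d_k$. For $j<k$, its old key in phase $i_{j+1}$ is $c_{i_j}+d_j$, and so
\[
d_j\le B+c_{i_{j+1}+1}-c_{i_j}.
\]
The clock advance of any one phase is counted for at most two values of $j$. By Lemma~\ref{phases} and $d_k\le n^2$, we get $\sum_j d_j\le kB+2n^2=O(n^2)$. By Theorem~\ref{thmquery}, all queries of all vertices take $O(n^3/P)$ time. Sorting is negligible.

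In step 3, emptying $X_u$ takes $O(sB)$ time beyond the allowances, by Lemma~\ref{base} and \eqref{hand}. Before step 3 has any further work for $u$, this vertex must gain a neighbor and $W$ more eliminations must pass. The total is thus $O(n\cdot(n/W)\cdot sB)=O(n^3/P)$.

Step 4 computes a product only when the next pivot has deficiency at least $\Gamma$. This happens at most $n^2/\Gamma\le P^3s^2$ times.
\end{proof}

\section{Listing the Fill Edges}
\label{fill}

We now turn to the elimination of a candidate $v$. Its neighborhood may differ greatly from the one in the snapshot, which is all that the tables describe. It is, however, a union of a few snapshot neighborhoods.

At the start of a phase, set $R(u)=\{u\}$ for each remaining $u$. When a pivot $v$ is eliminated, set $R(u)\leftarrow R(u)\cup R(v)$ for each $u\in N(v)$. Then $R(u)$ consists of $u$ and some pivots of the phase, so this takes $O(nT)$ time. The elimination replaces $N[u]$ by $(N[u]\cup N[v])\setminus\{v\}$ for $u\in N(v)$, and changes no other neighborhood. By induction,
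\begin{equation}
\text{$N[u]$ is the set of remaining vertices of } Z(u):=\bigcup_{w\in R(u)}N_0[w]. \label{union}
\end{equation}

\begin{algorithm}[H]
\caption{Listing the Fill Edges of a Candidate Pivot $v$}
\label{algfill}
\begin{enumerate}
\item For each remaining $y$, get $\min\{r+1,|S_0(v,y)|\}$ elements of $S_0(v,y)$ from the list table. Store them as $Y(v,y)$ until the phase ends.
\item For each remaining $y$, form $\bigcup_{w\in R(v)}Y(w,y)$. Call $y$ \emph{thick} if this set has more than $r$ elements, and \emph{thin} otherwise. For thin $y$, obtain $S(v,y)$ by keeping the elements that still form a gap with $y$.
\item For each thick $y\in N(v)$, obtain $S(v,y)$ by scanning $V$.
\item Return $F:=\{xy: y\in N(v),\ x\in S(v,y)\}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thmfill}
In $O(n^2/P)$ time, Algorithm~\ref{algfill} finds the fill edges of $v$ and the set $S(v,y)$, of size at most $r$, for every thin $y$. Moreover, if $u\in N(v)$ and $N[u]$ contains more than $2n/P$ thick vertices, then $u$ is not a candidate after $v$ is eliminated.
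\end{theorem}
\begin{proof}
Since $v$ is a candidate, so were all earlier pivots of the phase. Their lists were stored when they were eliminated, so all lists needed in step 2 exist. We have $\bigcup_{w\in R(v)}S_0(w,y)=Z(v)\cap M_0(y)$. If $y$ is thin, none of its lists was truncated, and step 2 forms this whole set. By \eqref{union}, the elements kept are $Z(v)\cap M(y)=S(v,y)$. It follows that $F$ is the set of gaps in $N(v)$.

Consider any set $A$ of more than $2n/P$ thick vertices. Each $y\in A$ forms a snapshot gap with more than $r$ vertices of $Z(v)$, and a gap is counted at most twice in this way. So there are more than $(2n/P)\cdot r/2=B$ snapshot gaps with one end in $A$ and the other in $Z(v)$.

Suppose $A\subseteq N(v)$. By \eqref{union}, each of these gaps has been closed in this phase or lies inside $N[v]$. Then $\df(v)+c-c_0>B$, although $v$ is a candidate. Thus $N(v)$ contains at most $2n/P$ thick vertices.

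Suppose instead that $A\subseteq N[u]$ for some $u\in N(v)$. After the elimination, the closed neighborhood of $u$ contains all remaining vertices of $A\cup Z(v)$. Each of the gaps has then been closed or counts toward $\df(u)$. So $\df(u)+c-c_0>B$, which proves the last claim.

Step 1 takes $O(n(n/P+rs))$ time and step 2 takes $O(nTr)$ time. Both are $O(n^2/P)$ by \eqref{par}. Step 3 makes at most $2n/P$ scans. Step 4 is linear in the size of the lists found.
\end{proof}

\section{Update Operation}
\label{update}

It remains to update the deficiencies of the candidates. The following lemma is what allows us to treat many of them together.

\begin{lemma}
\label{twins}
Let $U=\{u_1,\dots,u_k\}$ be a set of $k\ge1$ remaining vertices, in any order, each of deficiency at most $B$. If $\gamma(U)\le D$, then
\[
\sum_{i=1}^{k-1}\big|N[u_i]\symd N[u_{i+1}]\big|\le 4B+4D+2n\sqrt D .
\]
In particular, the sum is at most $4B$ when $U$ is a clique.
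\end{lemma}
\begin{proof}
For a remaining vertex $y$, let $k_y$ be the number of indices $i$ with $y\in N[u_i]$. Then $y$ contributes at most $2\min\{k_y,k-k_y\}$ to the sum. Since $\sum_{y\in U}(k-k_y)=2\gamma(U)$, the vertices of $U$ contribute at most $4D$.

A vertex $y\notin U$ contributes at most $4k_y(k-k_y)/k$. Now $\sum_{y\notin U}k_y(k-k_y)$ counts the triples $(u,u',y)$ with $u,u'\in U$ and $y\notin U$ such that $y$ is adjacent to $u$ but not to $u'$. If $u$ and $u'$ are adjacent, then $u'y$ is a gap in $N(u)$. This gap and $u$ determine the triple, because exactly one end of the gap is in $U$. So there are at most $kB$ such triples. If $u$ and $u'$ are not adjacent, then the gap $uu'$ and $y$ determine the triple, so there are at most $Dn$ of these. The vertices outside $U$ thus contribute at most $4B+4Dn/k$. They also contribute at most $kn$. The lemma follows from $\min\{4Dn/k,\,kn\}\le 2n\sqrt D$.
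\end{proof}

To \emph{walk} through vertices $u_1,\dots,u_k$ is to start with $A=\emptyset$ and turn $A$ into $N[u_1],\dots,N[u_k]$ in succession. Each \emph{move} inserts or removes one vertex. Reaching $N[u_1]$ takes at most $n$ moves. The later moves are the elements of the sets $N[u_i]\symd N[u_{i+1}]$, and Lemma~\ref{diff} finds them in $O(k)$ time plus $O(\log n)$ per move.

Let $v$ be the pivot and $F$ its set of fill edges. The elimination closes the gaps $E:=F\cup\{vy:y\in M(v)\}$. For $u\ne v$ we define two quantities in the graph before the elimination:
\begin{align*}
\lost(u)&:=\text{The number of gaps of $E$ inside $N[u]$,}\\
\gained(u)&:=\text{The number of gaps $xy$ with $ux\in F$ and $y\in N[u]\setminus N[v]$.}
\end{align*}
Note that $\gained(u)=0$ for $u\notin N(v)$.

\begin{algorithm}[H]
\caption{Eliminating a Candidate $v$ and Updating the Candidate Set $L$}
\label{algupdate}
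\begin{enumerate}
\item Remove $v$ from $L$. Run Algorithm~\ref{algfill} and form $E$.
\item Walk through the vertices $u\in L$ with $X_u\ne\emptyset$, in order of $\last[u]$, applying Lemma~\ref{toggle} to $E$ and $A$. When $A=N[u]$, record $\lost(u)$.
\item Walk through $L\cap N(v)$ in any order. Maintain a list $H$ of the thick vertices of $A\setminus N[v]$. For each $x\in N(v)$, maintain the number $b[x]$ of thin $y\in A\setminus N[v]$ with $x\in S(v,y)$. When $A=N[u]$:
\begin{enumerate}
\item If $|H|>2n/P$, remove $u$ from $L$.
\item Otherwise record $\gained(u)=\sum_{x:\,ux\in F}\big(b[x]+|H\cap M(x)|\big)$.
\end{enumerate}
\item Eliminate $v$ in the base structures and update the sets $R(u)$. For each $u\in L$ that was not visited in step 2, record the decrease of $a[u]$ as $\lost(u)$.
\item For each $u\in L$, set $\df(u)\leftarrow\df(u)-\lost(u)+\gained(u)$. Remove $u$ from $L$ if now $\df(u)+c>c_0+B$.
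\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thmupdate}
If $L$ holds exactly the candidates and their deficiencies before Algorithm~\ref{algupdate}, then it does so afterward. All calls together take $O(n^3/P)$ time.
\end{theorem}
\begin{proof}
We first check the formula in step 5. Exactly $\df(u)-\lost(u)$ of the gaps in $N[u]$ survive. Any other gap in the new neighborhood of $u$ has an end $x$ that is a new neighbor, meaning $ux\in F$. Its other end $y$ is not $v$, and it is not in $N(v)$, which has become a clique. So $y\in N[u]\setminus N[v]$. Conversely, a gap $xy$ of this form is not in $E$ and lies in the new neighborhood. The formula follows.

Step 2 is correct by Lemma~\ref{toggle}. If $u$ is not visited there, then $C_u=N(u)$ before the elimination, so $a[u]$ decreases by exactly $\lost(u)$. In step 3(b), the two terms count the thin and the thick vertices $y\in N[u]\setminus N[v]$ that form a gap with $x$. A vertex removed in step 3(a) ceases to be a candidate, by Theorem~\ref{thmfill}. No new candidates arise during a phase, so $L$ is correct.

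We now bound the time. Step 1 takes $O(n^2/P)$ time by Theorem~\ref{thmfill}.

Let $u$ be visited in step 2, and let $t_0$ be the number of eliminations before the phase. Then $u$ was a candidate at the start of the phase. Either $\last[u]>t_0-W$ held at that time, or Algorithm~\ref{algstart} emptied $X_u$ and $u$ has since gained a neighbor. In both cases $t_0-W<\last[u]\le t_0+T$. The walk therefore meets at most $W+T\le 2W$ values of $\last$. Vertices with the same value were neighbors of the same pivot, so they form a clique. By Lemma~\ref{twins}, each clique needs at most $4B$ moves, and at most $n$ more to reach its first vertex. Step 2 thus makes $O(WB)$ moves, each in $O(\log n+\sqrt{|E|})$ time. Its cost is $O(WB\sqrt{n+|E|})$.

In step 3, the set $L\cap N(v)$ contains at most $|F|\le B$ gaps. By Lemma~\ref{twins}, the walk makes $O(B+n\sqrt{|F|})$ moves. A move of a thin vertex changes at most $r$ counters, and a move of a thick vertex changes $H$ in constant time. As $r\ge\log n$, each move takes $O(r)$ time. Since $r\le W$ and $n\le B$, the total is within the bound for step 2. The sums in step 3(b) have at most $2|F|$ terms altogether, and each term takes $O(n/P)$ time by scanning $H$.

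Steps 4 and 5 take $O(nT)$ time beyond the work counted in Lemma~\ref{base}. One call therefore takes
\[
O\Big(\frac{n^2+n|E|}{P}+WB\sqrt{n+|E|}\Big)
\]
time. There are at most $n$ calls, and their sets $E$ are disjoint. Hence $\sum|E|\le n^2/2$, and $\sum\sqrt{n+|E|}=O(n^{3/2})$ by the Cauchy--Schwarz inequality. Finally, $WBn^{3/2}=PsT^2n^{5/2}=O(n^3/P)$ by \eqref{par}.
\end{proof}

\section{Computing the Ordering}
\label{order}

The complete algorithm is as follows.

\begin{algorithm}[H]
\caption{Greedy Minimum Fill Ordering}
\label{algmain}
Initialize the base structures. While vertices remain, run one phase:
\begin{enumerate}
\item Run Algorithm~\ref{algstart}, and set $R(u)=\{u\}$ for each remaining $u$.
\item If $L=\emptyset$, choose any reported vertex. Find the gaps that it closes by testing all pairs, eliminate it, and end the phase.
\item Otherwise repeat the following until it has been done $T$ times or $L=\emptyset$. Report the vertices of least deficiency in $L$, choose any one of them, and eliminate it by Algorithm~\ref{algupdate}.
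\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{main}
Algorithm~\ref{algmain} is deterministic. It computes a greedy minimum fill ordering and reports all vertices of least deficiency before each elimination. However ties are broken, the parameters can be set so that it runs in
\begin{enumerate}
\item $O(n^{2.93})$ time and $O(n^{17/6})$ space, or
\item $O(n^{3-\delta^2/28})$ time, using only a bound $\MM(q,q,q)=O(q^{3-\delta})$ with constant $0<\delta\le1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Correctness follows from Theorems~\ref{thmstart} and~\ref{thmupdate}. Step 2 takes $O(n^2)$ time per phase. Adding the costs from Lemmas~\ref{tables} and~\ref{base} and Theorems~\ref{thmstart} and~\ref{thmupdate}, the running time is $O(n^3/P+Q_1+Q_2+Q_3)$, where
\[
Q_1=\Big(\frac nT+\frac{nP}{s}\Big)\frac ns\,\MM(s,s,n),\qquad
Q_2=\Big(\frac nT+\frac{nP^2s}{z}\Big)\MM(z,n,n)
\]
come from the list table and the count table, and $Q_3=P^3s^2\MM(n,n,n)$.

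For the first bound, take $P=\lceil n^{0.07}\rceil$, $s=\lceil n^{1/6}\rceil$, $T=\lceil s/P\rceil$, and $z=\lceil n^{0.4}\rceil$. Then $P^2sT^2=O(s^3)$ and \eqref{par} holds. By \eqref{mm}, $\MM(s,s,n)=O((n/s^5)s^{6.158})=O(ns^{1.158})$. Hence
\begin{align*}
Q_1&=O(n^3Ps^{-0.842})=O(n^{2.9297}),\\
Q_2&=O\big((n^{0.904}+n^{0.907})\,n^{2.011}\big)=O(n^{2.918}),\\
Q_3&=O(n^{0.544}\,n^{2.373})=O(n^{2.917}).
\end{align*}
The term $n^3/P=O(n^{2.93})$ dominates.

As for space, Algorithm~\ref{algquery} creates at most $n^2\ell$ owner entries in total, and step 3 of Algorithm~\ref{algstart} creates $O(n^2B/W)$. Both are $O(n^3/(Ps))$. The list table takes $O(n^3/s)=O(n^{17/6})$ words. The other structures, and the workspace of any one matrix product, are smaller.

For the second bound, take $P=\lceil n^{\delta^2/28}\rceil$, $s=\lceil P^{2/\delta}\rceil$, and $T=z=\lceil P^{5/\delta^2}\rceil$. Then $P^2sT^2=O(P^{14/\delta^2})$ and \eqref{par} holds. Splitting the rectangular products into square ones gives
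\[
Q_1=O(n^3Ps^{-\delta}),\qquad Q_2=O(n^3P^2sz^{-\delta})=O(n^3P^{2-3/\delta}),\qquad Q_3=O(n^{3-\delta}P^{7/\delta}).
\]
Each of these is $O(n^3/P)$.
\end{proof}

Recent preprints give the stronger bound $\omega(k)\le 1+k+1/(4k)$ for $k\ge1/2$; see \cite{L26}. Theorem~\ref{main} does not rely on them. With their bound we have $\MM(s,s,n)=O(ns^{1.042})$ for $s=\lceil n^{1/6}\rceil$, and the first calculation, with $P=\lceil n^{0.079}\rceil$ and $z=\lceil\sqrt n\rceil$, gives $O(n^{2.921})$ time.

\section{Reduction from Triangle Detection}
\label{lower}

The first vertex of a greedy minimum fill ordering is simplicial whenever the graph has a simplicial vertex. The full ordering also detects triangles.

\begin{theorem}
\label{tri}
Given an $n$-vertex graph $J$, we can build a graph on $3n+4$ vertices in $O(n^2)$ time, such that from any of its greedy minimum fill orderings we can decide in $O(n^2)$ time whether $J$ has a triangle.
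\end{theorem}
\begin{proof}
Create vertices $u_i,x_i,y_i$ for each vertex $i$ of $J$. The $u_i$ form an independent set, the $x_i$ form a clique, and the $y_i$ form a clique. Join $u_k$ to $x_i$ and $y_i$ whenever $ki$ is an edge of $J$. Join $x_i$ to $y_j$ whenever $ij$ is not an edge of $J$, including the case $i=j$. Finally add a chordless $4$-cycle and join its vertices to every $x_i$ and $y_i$.

The gaps in $N(u_k)$ are the pairs $x_iy_j$ for which $kij$ is a triangle of $J$. So $u_k$ is simplicial exactly when $k$ lies in no triangle. Every vertex other than the $u_k$ has two opposite vertices of the cycle among its neighbors, and is not simplicial. Eliminating a simplicial $u_k$ adds no edges and preserves these facts. The ordering therefore begins with precisely those $u_k$ for which $k$ lies in no triangle.

Let $u_k$ be the last of the vertices $u_i$ in the ordering. Then $J$ has a triangle if and only if $k$ lies in one, which we can test in $O(n^2)$ time.
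\end{proof}

By \cite{VW18}, a truly subcubic combinatorial algorithm for the minimum fill rule would therefore give one for Boolean matrix multiplication. We do not know whether the rule can be executed in nearly the time of a single matrix product.

\appendix
\begin{center}
\bfseries\Large Appendix
\end{center}

\section{Listing Symmetric Differences}
\label{appdiff}

We use the naming technique of Karp, Miller, and Rosenberg \cite{KMR72}.

\begin{proof}[Proof of Lemma~\ref{diff}]
Write each set as a bit vector, padded to a length that is a power of two, and build a complete binary tree over it. Each node has an integer name. A leaf is named by its bit. An inner node is named by looking up the ordered pair of its children's names in a balanced search tree shared by all sets. A pair that has not been seen before is inserted with a fresh name. By induction on height, two nodes of equal height have the same name exactly when they cover equal bit strings.

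Initialization makes $O(n^2)$ lookups. A removal renames the $O(\log n)$ nodes on one path. There are at most $n^2$ removals, so the search tree has $O(n^2\log n)$ entries and a lookup takes $O(\log n)$ time. To compare two sets, we descend both trees together and enter a pair of nodes only if their names differ. Every pair entered lies above a position at which the sets differ, so we enter $O(d\log n)$ pairs.
\end{proof}

\section{Counting Pairs Inside a Changing Set}
\label{apptoggle}

We use the folklore split into vertices of high and low degree.

\begin{proof}[Proof of Lemma~\ref{toggle}]
View $E$ as a graph on $V$. Call a vertex heavy if its degree exceeds $\sqrt{|E|}$, so that at most $2\sqrt{|E|}$ vertices are heavy. Each vertex stores a list of its neighbors and a list of its heavy neighbors. Each heavy vertex also stores its number of neighbors in $A$.

When $x$ enters or leaves $A$, the answer changes by the number of neighbors of $x$ in $A$. We read this number from the counter if $x$ is heavy, and scan the neighbors of $x$ otherwise. We then adjust the counters of the heavy neighbors of $x$. This takes $O(1+\sqrt{|E|})$ time.
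\end{proof}

\end{document}
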